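\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of well-posedness for CCM]{A short proof of scaling-critical
well-posedness for continuum Calogero--Moser models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip, Laurens, and Vi\c{s}an showed that the continuum Calogero--Moser models are
globally well-posed in $L^2_+(\R)$, for masses below that of the soliton in the
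focusing case. We give a short proof, based on a direct $L^2$ estimate for the
difference of two smooth solutions. The same method yields local well-posedness of
the focusing model at every mass.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the continuum Calogero--Moser models
\begin{equation}\label{CCM}\tag{CCM}
i\tfrac{d}{dt} q = -q'' \pm 2iq\, C_+\bigl(|q|^2\bigr)', \qquad q(0)=q^0.
\end{equation}
Upper signs always refer to the focusing model and lower signs to the defocusing
one. Solutions take values in the Hardy space $L^2_+(\R)$ of square-integrable
functions with Fourier support in $[0,\infty)$, and $C_+$ is the orthogonal
projection onto this space.

The defocusing model comes from the theory of internal waves \cite{Pel}, and the
focusing one from a continuum limit of the Calogero--Moser particle system
\cite{ABW}. Both conserve the mass $M(q)=\int|q|^2\,dx$, which is also invariant
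under the scaling symmetry $q\mapsto\sqrt\lambda\,q(\lambda^2t,\lambda x)$. The
focusing model has the stationary soliton $\sqrt2/(x+i)$, of mass $2\pi$.

Well-posedness in the critical space $L^2_+(\R)$ was established by Killip, Laurens,
and Vi\c{s}an \cite{KLV}. Our aim is to give a simpler proof of their results,
which are Theorems~\ref{T:d}, \ref{T:equi}, and~\ref{T:f} below. As in \cite{KLV},
\emph{global well-posedness} in $B\subseteq L^2_+$ means that data in
$B\cap H^\infty_+$ have global smooth solutions and that, for every $T>0$, the
data-to-solution map extends (uniquely) to a continuous map
$B\to C([-T,T];L^2_+)$.

\begin{theorem}[Defocusing case]\label{T:d}
Defocusing \eqref{CCM} is globally well-posed in $L^2_+(\R)$. For every bounded
equicontinuous $Q\subset L^2_+(\R)$, the set $\{q(t): q^0\in Q,\ t\in\R\}$ is
bounded and equicontinuous.
\end{theorem}

\begin{definition}[Equicontinuity]
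Let $f_{>N}$ be the sharp Fourier restriction of $f$ to $|\xi|>N$, and let
$f_{\le N}=f-f_{>N}$. A bounded set $Q\subset L^2(\R)$ is \emph{equicontinuous} if
$\sup_{q\in Q}\|q_{>N}\|_{L^2}\to0$ as $N\to\infty$. (By Plancherel, this is
equivalent to continuity of translations in $L^2$, uniformly on $Q$.)
\end{definition}

The only result on \eqref{CCM} that we quote without proof is the local existence
of smooth solutions.

\begin{theorem}[Smooth solutions, \cite{GL}]\label{T:smooth}
For either sign, each $q^0\in H^\infty_+(\R)$ generates a unique maximal solution
$q\in C^1(I;H^\infty_+)$, where $I\ni0$ is an open interval. If $I$ has a finite
endpoint, then some norm $\|q(t)\|_{H^n}$ is unbounded as $t$ approaches it.
\end{theorem}

G\'erard and Lenzmann \cite[\S2]{GL} prove this for the focusing sign, by energy
estimates in which the sign plays no role. A separate proof covering the defocusing
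sign is given in \cite{Zhang}. We call these solutions \emph{smooth} and call $I$
their \emph{lifespan}.

\begin{theorem}[Equicontinuity in the focusing case]\label{T:equi}
Let $Q\subset H^\infty_+(\R)$ be $L^2$-equicontinuous with $\sup_QM(q)<2\pi$. Then
the focusing solutions with data in $Q$ are global, and
$\{q(t): q^0\in Q,\ t\in\R\}$ is bounded and equicontinuous in $L^2$.
\end{theorem}

Focusing well-posedness is formulated in \cite{KLV} using the following threshold.

\begin{definition}\label{D:M*}
$M^*$ is the largest element of $[0,\infty]$ with this property: whenever
$Q\subset H^\infty_+(\R)$ is $L^2$-equicontinuous, $\sup_QM(q)<M^*$, and $T>0$, the
set of all $q(t)$ with $q^0\in Q$, $|t|<T$, and $t$ in the lifespan of $q$ is
$L^2$-equicontinuous.
\end{definition}

\begin{theorem}[Focusing case]\label{T:f}
Focusing \eqref{CCM} is globally well-posed in
$B_{M^*}=\{q\in L^2_+(\R): M(q)<M^*\}$, and $M^*\geq2\pi$.
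\end{theorem}

The number $2\pi$ is now known to be sharp \cite{HK,KKK}. We do not use this.

We know of two earlier proofs of these theorems. The original one \cite{KLV}, like
Badreddine's work on the torus \cite{Bad}, relies on an explicit formula of the kind
found by G\'erard \cite{Ger}. It constructs and estimates the resolvent of a
non-selfadjoint operator with $L^2$ potential in order to identify weak limits of
smooth solutions. It then obtains strong convergence from tightness and from
equicontinuity in space and in time; spatial equicontinuity comes from a conserved
trace. The second proof, by Killip, Marsden, and Vi\c{s}an \cite{KMV}, develops a
symplectic structure on $L^2_+$ and applies the method of commuting flows. For small
mass there is also a dispersive proof, due to Hadama \cite{Had}.

We use no explicit formula, auxiliary Hamiltonian flow, trace ideal, or compactness
argument, and every operator we consider has smooth coefficients. Their place is
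taken by one inequality.

\begin{theorem}[Difference estimate]\label{T:diff}
Let $p$ and $q$ be smooth solutions of \eqref{CCM}, with the same sign and with
masses at most $M$. Let $N>0$ satisfy $\|p^0_{>N}\|_{L^2}\le1$ and
$\|q^0_{>N}\|_{L^2}\le1$. Then for all $t$ in both lifespans,
\begin{equation}\label{diff}
\|p(t)-q(t)\|_{L^2}\le\|p^0-q^0\|_{L^2}
+C_MN|t|^{\frac12}\|p^0-q^0\|_{L^2}^{\frac12}+2\|q(t)_{>N}\|_{L^2}.
\end{equation}
\end{theorem}

No smallness of $M$ is required here. In Section~\ref{S:6} we exploit this to prove
local well-posedness of the focusing model throughout $L^2_+(\R)$, a result that we
have not found in the literature. The paper \cite{KLV} also derives the explicit
formula for rough data and well-posedness in $H^s_+$; we neither use nor reprove
these.

\subsection*{Overview of the proofs}
A smooth solution can be written as $q(t)=U(t)q^0$, where $U(t)$ is the unitary
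propagator of the Lax pair
\begin{equation}\label{pair}
\cL_q=-i\partial\mp qC_+\ol q,\qquad \cP_q=i\partial^2\pm2q\,\partial C_+\ol q .
\end{equation}
We let these operators act on all of $L^2(\R)$, not just on $L^2_+(\R)$. Then
\begin{equation}\label{two}
U(t)^*\,x\,U(t)=x+2t\cL_{q^0}
\qtq{and}
U(t)=e^{it\Delta}\ \text{ on negative frequencies.}
\end{equation}
By the second identity, the propagators of any two solutions agree on negative
frequencies. A function with frequencies in $[0,N]$ can be moved there by
multiplying it by $e^{-isx}$ and letting $s$ run from $0$ to $N$. By the first
identity, the discrepancy between the two propagators changes along the way at a
rate governed by $t(\cL_{p^0}-\cL_{q^0})$, which involves only the initial data.
Integrating in $s$ gives \eqref{diff}.

To control the last term in \eqref{diff}, we split $q^0$ into low and high
frequencies. The propagator preserves the $L^2$ norm of the high part. Below the
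mass threshold, it also keeps the low part bounded in $H^{1/2}$.

Several ingredients are known. The Lax pair, the inequality \eqref{GLineq}, and the
use of powers of $\cL_q$ to bound higher Sobolev norms are from \cite{GL}. The
operator $\cP_q$, its propagator on $L^2_+$, and the Hardy-space form of the first
identity in \eqref{two} are from \cite{KLV}; that identity underlies the explicit
formula and is used again in \cite{KLMV}. Lax pairs on the whole of $L^2(\R)$ appear
in \cite{KKK,CFL}. Norm comparisons between $\cL_q$ and $-i\partial$ that depend
only on the mass are used to prove equicontinuity in \cite{KMV}, and limits of Lax
propagators are studied for the Benjamin--Ono equation in \cite{BKV}. The
integration in $s$ is in the spirit of Cook's method in scattering theory. What is
new, to our knowledge, is to combine the two identities \eqref{two} into a
quantitative comparison of two solutions (Proposition~\ref{P:compare}).

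\subsection*{Notation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product
of $L^2(\R)$; the latter is linear in its second argument. The Fourier transform is
$\wh f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$. We set $L^2_-=(L^2_+)^\perp$,
$H^\infty=\bigcap_nH^n(\R)$, $H^\infty_+=H^\infty\cap L^2_+$, and $D=-i\partial$.
Inside operator expressions, functions act by multiplication; thus $qC_+\ol q$ is
the map $f\mapsto qC_+(\ol qf)$. Constants in $\lesssim_M$ and $C_M$ depend only
on $M$. Finally, we use the seminorm
\[
\|f\|_+^2=\int_0^\infty\xi\,|\wh f(\xi)|^2\,d\xi .
\]

\section{The Lax operator and its propagator}\label{S:2}

We start from the inequality of G\'erard and Lenzmann \cite[Lemma~A.1]{GL}.

\begin{lemma}\label{L:GL}
For $q\in H^\infty_+$ and $f\in H^\infty$,
\begin{equation}\label{GLineq}
\|C_+(\ol qf)\|^2\le\tfrac1{2\pi}\|q\|^2\|f\|_+^2 .
\end{equation}
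Consequently, if $M(q)\le M$ and $f\in H^\infty_+$, then
\begin{equation}\label{form}
\theta\|f\|_+^2\le\langle f,\cL_qf\rangle\le\bigl(1+\tfrac M{2\pi}\bigr)\|f\|_+^2,
\end{equation}
with $\theta=1-\frac M{2\pi}$ in the focusing case and $\theta=1$ in the defocusing
case. If in addition $\|q_{>N}\|\le1$, then
\begin{equation}\label{formN}
\tfrac12\|f\|_+^2\le\langle f,\cL_qf\rangle+\tfrac{MN}\pi\|f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz,
\[
\bigl|\wh{\ol qf}(\xi)\bigr|^2
=\frac1{2\pi}\Bigl|\int_0^\infty\ol{\wh q(\eta)}\,\wh f(\xi+\eta)\,d\eta\Bigr|^2
\le\frac{\|q\|^2}{2\pi}\int_\xi^\infty|\wh f(\eta)|^2\,d\eta .
\]
Integrating over $\xi>0$ gives \eqref{GLineq}. For $f\in H^\infty_+$ we have
$\langle f,\cL_qf\rangle=\|f\|_+^2\mp\|C_+(\ol qf)\|^2$, and \eqref{form} follows.
For \eqref{formN}, apply \eqref{GLineq} to $q_{>N}$ and use
$\|q_{\le N}\|_{L^\infty}^2\le\frac{MN}{2\pi}$ to get
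$\|C_+(\ol qf)\|^2\le\frac1\pi\|f\|_+^2+\frac{MN}\pi\|f\|^2$.
\end{proof}

\begin{proposition}\label{P:U}
Let $q$ be a smooth solution with lifespan $I$. There are unitary operators $U(t)$
on $L^2(\R)$, $t\in I$, that map $H^\infty$ onto itself and have the following
properties.
\begin{itemize}
\item[(i)] $q(t)=U(t)q^0$, and $\cL_{q(t)}U(t)=U(t)\cL_{q^0}$ on $H^\infty$. In
particular, mass is conserved.
\item[(ii)] $U(t)=e^{it\Delta}$ on $L^2_-$. In particular, $U(t)$ commutes with $C_+$.
\item[(iii)] If $h$ is a Schwartz function and $f=U(t)^*h$, then $xf\in L^2$ and
\[
U(t)^*(xh)=(x+2t\cL_{q^0})f .
\]
\end{itemize}
\end{proposition}

\begin{proof}
We first verify the Lax equation $\frac d{dt}\cL=[\cP,\cL]$ on $H^\infty$. Write
$\cL=D\mp K$ and $\cP=i\partial^2\pm2S$, where $K=qC_+\ol q$ and
$S=q\partial C_+\ol q$. Let $m=C_+(|q|^2)'$, so that $(|q|^2)'=m+\ol m$.
Multiplication by $m$ preserves $L^2_+$ and multiplication by $\ol m$ preserves
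$L^2_-$. This and the product rule give
\begin{align*}
[\partial^2,K]&=q''C_+\ol q-qC_+\ol q''+2[\partial,S],\\
[S,K]&=qC_+(|q|^2)'C_+\ol q=q\,(mC_++C_+\ol m)\,\ol q ,
\end{align*}
where $(|q|^2)'$ acts by multiplication in the second line. As
$\dot q=iq''\pm2mq$, we obtain
\[
[\cP,\cL]=\mp i[\partial^2,K]\pm2i[\partial,S]-2[S,K]
=\mp\bigl(\dot qC_+\ol q+qC_+\ol{\dot q}\bigr)=\tfrac d{dt}\cL .
\]

To construct $U(t)$, note that
\[
B:=\cP+i\cL^2=\pm\bigl(qC_+\ol q'-q'C_+\ol q\bigr)+iK^2
\]
is skew-adjoint on $L^2$ and bounded on each $H^n$, with norm-continuous dependence
on $t$. So the linear ODE $\dot V=BV$, $V(0)=1$, has a solution that is unitary on
$L^2$ and invertible on each $H^n$. Since $\frac d{dt}\cL=[B,\cL]$, we have
$\cL_{q(t)}V(t)=V(t)\cL_{q^0}$. As $K$ is symmetric and bounded on each $H^n$, the
operator $\cL_{q^0}$ is selfadjoint on $H^1$ and its $n$th power has domain $H^n$.
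Thus
\[
U(t):=V(t)\exp\bigl(-it\cL_{q^0}^2\bigr)
\]
is unitary, maps $H^\infty$ onto itself, and intertwines $\cL_{q^0}$ with
$\cL_{q(t)}$. For $f\in H^\infty$, the function $\psi=U(t)f$ lies in
$C^1(I;H^\infty)$ and solves $\dot\psi=\cP\psi$, $\psi(0)=f$. It is the only such
solution, because $\cP$ is skew-symmetric.

Equation \eqref{CCM} says that $\dot q=\cP q$, so (i) follows. If
$f\in H^\infty\cap L^2_-$, then $\psi=e^{it\Delta}f$ satisfies
$C_+(\ol q\psi)=0$ and hence $\dot\psi=\cP\psi$. This proves (ii), by density.

For (iii), we approximate $x$ by the bounded functions $x_s=(e^{isx}-1)/(is)$,
$0<s\le1$. From $\cP=-iD^2\pm2iq\,DC_+\ol q$ and $e^{-isx}De^{isx}=D+s$, we find
\[
[x_s,\cP]=e^{isx}\bigl(2D+s\mp2q\,\chi_s(D)\,\ol q\bigr),
\qquad \chi_s(\xi)=\tfrac{\max(\xi+s,0)-\max(\xi,0)}{s}.
\]
Here $0\le\chi_s\le1$, and $\chi_s\to1_{[0,\infty)}$ pointwise as $s\to0$.
Therefore $[x_s,\cP]\to2\cL$ strongly as operators from $H^1$ to $L^2$, with bounds
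that are uniform in $s$ and locally uniform in time. By dominated convergence and
(i),
\[
U(t)^*x_sU(t)f-x_sf=\int_0^tU(\tau)^*[x_s,\cP_{q(\tau)}]U(\tau)f\,d\tau
\longrightarrow2t\cL_{q^0}f\quad\text{in }L^2 .
\]
The first term on the left is $U(t)^*(x_sh)$, which converges to $U(t)^*(xh)$. So
$x_sf$ converges in $L^2$, necessarily to its pointwise limit $xf$. This proves
(iii).
\end{proof}

\begin{corollary}\label{C:bounds}
Let $q$ be a smooth solution of mass at most $M$, let $t$ be in its lifespan, and
let $f\in H^\infty$. With $\theta$ as in \eqref{form},
\begin{alignat}{2}
\|U(t)f\|_+^2&\lesssim_M\|f\|_+^2&&\quad\text{if }\theta>0,\label{Ua}\\
\|U(t)f\|_+^2&\lesssim_M\|f\|_+^2+N\|f\|^2&&\quad\text{if }\|q(t)_{>N}\|\le1,\label{Ub}\\
\|U(t)^*f\|_+^2&\lesssim_M\|f\|_+^2+N\|f\|^2&&\quad\text{if }\|q^0_{>N}\|\le1.\label{Uc}
\end{alignat}
\end{corollary}

\begin{proof}
As $U(t)$ commutes with $C_+$, we may assume $f\in H^\infty_+$. By (i),
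\[
\langle Uf,\cL_{q(t)}Uf\rangle=\langle f,\cL_{q^0}f\rangle
\qtq{and}
\langle U^*f,\cL_{q^0}U^*f\rangle=\langle f,\cL_{q(t)}f\rangle .
\]
Bound the right-hand sides from above by \eqref{form}, and the left-hand sides from
below by \eqref{form} or \eqref{formN}.
\end{proof}

\section{Equicontinuity in $L^2$}\label{S:3}

\begin{proposition}\label{P:tail}
Let $q$ be a smooth solution of mass at most $M$, with $M<2\pi$ in the focusing
case. For all $J,R>0$ and all $t$ in the lifespan,
\begin{equation}\label{tail}
\|q(t)_{>R}\|\le\|q^0_{>J}\|+C_M\sqrt{J/R}.
\end{equation}
\end{proposition}

\begin{proof}
Write $q(t)=U(t)q^0_{>J}+U(t)q^0_{\le J}$. The first summand has norm
$\|q^0_{>J}\|$. The second lies in $L^2_+$, so \eqref{Ua} gives
\[
R\,\bigl\|\bigl(U(t)q^0_{\le J}\bigr)_{>R}\bigr\|^2
\le\|U(t)q^0_{\le J}\|_+^2\lesssim_M\|q^0_{\le J}\|_+^2\le JM.\qedhere
\]
\end{proof}

A bound on a single frequency tail suffices to continue a smooth solution.

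\begin{lemma}\label{L:continue}
Let $q$ be a smooth solution with lifespan $I$, and let $N,T>0$. If
$\|q(t)_{>N}\|\le1$ for all $t\in I\cap(-T,T)$, then $[-T,T]\subset I$.
\end{lemma}

\begin{proof}
All bounds below are uniform for $t\in I\cap(-T,T)$. For $k\ge0$, let
\[
\psi_k(t)=\cL_{q(t)}^k\,q(t)=U(t)\cL_{q^0}^k\,q^0\in H^\infty_+ .
\]
By \eqref{Ub}, each $\psi_k$ is bounded in $H^{1/2}$ and hence in $L^6$. This
includes $\psi_0=q$. Now
\[
D\psi_k=\psi_{k+1}\pm qC_+(\ol q\psi_k).
\]
H\"older's inequality and the $L^3$-boundedness of $C_+$ show that each $\psi_k$ is
bounded in $H^1$. If all $\psi_k$ are bounded in the algebra $H^n$, $n\ge1$, then
the same identity shows that they are all bounded in $H^{n+1}$. So $q$ is bounded
in every $H^n$, and by Theorem~\ref{T:smooth}, $I$ has no endpoint in $[-T,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:equi}]
Boundedness is conservation of mass. Taking $J=\sqrt R$ in \eqref{tail} shows that
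the orbits are equicontinuous over their entire lifespans. By
Lemma~\ref{L:continue}, these lifespans equal $\R$.
\end{proof}

This argument applies to the defocusing model with any finite mass bound. Hence
$M^*=\infty$ in the defocusing case and $M^*\ge2\pi$ in the focusing case. Moreover,
Definition~\ref{D:M*} with $Q=\{q^0\}$ and Lemma~\ref{L:continue} show that every
smooth solution of mass less than $M^*$ is global.

\section{The difference estimate}\label{S:4}

We write $U_p$ and $U_q$ for the propagators of two smooth solutions $p$ and $q$.

\begin{proposition}\label{P:compare}
Under the hypotheses of Theorem~\ref{T:diff}, every $g\in L^2$ with Fourier support
in $[0,N]$ satisfies
\begin{equation}\label{compare}
\|U_p(t)^*g-U_q(t)^*g\|^2\lesssim_MN^2|t|\,\|p^0-q^0\|\,\|g\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
By density, we may assume $\wh g\in C_c^\infty((0,N))$. Fix $t$ and, for
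$0\le s\le N$, set
\[
g_s=e^{-isx}g,\qquad a(s)=U_p(t)^*g_s,\qquad b(s)=U_q(t)^*g_s .
\]
The Fourier support of $g_s$ lies in $[-s,N-s]$. In particular $g_N\in L^2_-$, so
Proposition~\ref{P:U}(ii) gives $a(N)=b(N)$. We must estimate $a(0)-b(0)$.

By Proposition~\ref{P:U}(iii), both $xa$ and $xb$ lie in $L^2$, and
\[
\tfrac d{ds}a=-i(x+2t\cL_{p^0})a,\qquad \tfrac d{ds}b=-i(x+2t\cL_{q^0})b .
\]
The terms containing $x$ cancel when we differentiate the inner product:
\[
\tfrac d{ds}\langle a,b\rangle=2it\,\langle a,(\cL_{p^0}-\cL_{q^0})b\rangle .
\]
With $w=p^0-q^0$, we have
\[
\mp\langle a,(\cL_{p^0}-\cL_{q^0})b\rangle
=\bigl\langle C_+(\ol wa),C_+(\ol{p^0}b)\bigr\rangle
+\bigl\langle C_+(\ol{q^0}a),C_+(\ol wb)\bigr\rangle .
\]
By \eqref{GLineq}, this is at most $\frac{\sqrt M}\pi\|w\|\|a\|_+\|b\|_+$ in
modulus. Since $\|g_s\|_+^2\le N\|g\|^2$, the bound \eqref{Uc} gives
$\|a\|_+\|b\|_+\lesssim_MN\|g\|^2$. Finally,
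$\|a-b\|^2=2\|g\|^2-2\Re\langle a,b\rangle$, and so
\[
\Bigl|\tfrac d{ds}\|a-b\|^2\Bigr|\lesssim_MN|t|\,\|w\|\,\|g\|^2 .
\]
Integrating over $0\le s\le N$ yields \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:diff}]
By Proposition~\ref{P:U}(i),
\[
U_p(t)^*\bigl[p(t)-q(t)\bigr]=p^0-q^0+\bigl[U_q(t)^*-U_p(t)^*\bigr]q(t).
\]
Split the last factor as $q(t)_{\le N}+q(t)_{>N}$. Apply \eqref{compare} to the
first piece and unitarity to the second.
\end{proof}

\section{Well-posedness in $L^2_+(\R)$}\label{S:5}

\begin{proof}[Proof of Theorems~\ref{T:d} and~\ref{T:f}]
The claims about the size of $M^*$ were proved in Section~\ref{S:3}, so we can treat
both signs together. Fix $T>0$ and an equicontinuous set $Q\subset L^2_+$ with
$\sup_QM(q)<M^*$. The set
\[
\widetilde Q=\bigl\{f\in H^\infty_+:\ |\wh f|\le|\wh q|\text{ a.e. for some }q\in Q\bigr\}
\]
is equicontinuous and obeys the same mass bound. It contains $Q\cap H^\infty_+$ and
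all the truncations $q_{\le J}$ with $q\in Q$, so its closure contains $Q$.

Solutions with data in $\widetilde Q$ are global, and by Definition~\ref{D:M*} their
values for $|t|\le T$ form an equicontinuous set. Given $0<\varepsilon<1$, we may
therefore choose $N$ so that $\|q(t)_{>N}\|\le\varepsilon$ for all
$q^0\in\widetilde Q$ and $|t|\le T$. Theorem~\ref{T:diff} then gives
\[
\sup_{|t|\le T}\|p(t)-q(t)\|\le\|p^0-q^0\|+C_MN\sqrt{T\|p^0-q^0\|}+2\varepsilon
\qtq{for all}p^0,q^0\in\widetilde Q .
\]
Thus the data-to-solution map $\widetilde Q\to C([-T,T];L^2_+)$ is uniformly
continuous, and it extends to a uniformly continuous map on the closure of
$\widetilde Q$.

The value of this extension at $q^0\in Q$ is the limit, as $J\to\infty$, of the
solutions with data $q^0_{\le J}$. So it does not depend on $Q$, and it is consistent
between different $T$. Taking $Q$ to be a single point defines the map on all of
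$B_{M^*}$. Taking $Q$ to be a convergent sequence in $B_{M^*}$ together with its
limit shows that the map is continuous. This proves global well-posedness.

Conservation of mass and the bound \eqref{tail} pass to the limit. In the defocusing
case, they give the remaining assertion of Theorem~\ref{T:d}.
\end{proof}

The group law passes to the limit as well, and the limits solve \eqref{CCM} in the
sense of distributions. Indeed, for $f,g,h\in H^\infty_+$, the Fourier transform of
$f\,\partial C_+(\ol gh)$ is supported in $\xi\geq0$, where it is bounded by a
multiple of
\[
\|g\|\|h\|\int_0^\xi\eta\,|\wh f(\xi-\eta)|\,d\eta\le\xi^{3/2}\|f\|\|g\|\|h\| .
\]
So the nonlinearity extends to a continuous map from $L^2_+$ to $H^{-3}$.

\section{Local well-posedness at large mass}\label{S:6}

The following result is not needed for the theorems above. Every element of
$L^2_+(\R)$ lies in the interior of one of the sets
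\[
B_{M,N}=\bigl\{q\in L^2_+(\R):\ M(q)\le M,\ \|q_{>N}\|\le\tfrac12\bigr\}.
\]

\begin{theorem}\label{T:local}
For each $M>0$ there is $c_M>0$ so that, for every $N>0$, smooth solutions of
\eqref{CCM} with data in $B_{M,N}$ exist for $|t|\le T:=c_MN^{-2}$. The
data-to-solution map extends uniquely to a continuous map
$B_{M,N}\to C([-T,T];L^2_+)$.
\end{theorem}

\begin{proof}
Let $q$ be such a solution. We compare it with $p\equiv0$, whose propagator is
$e^{it\Delta}$. Applying Proposition~\ref{P:compare} to
$g=e^{it\Delta}q^0_{\le N}$ gives
\[
\|q(t)_{>N}\|\le\|q(t)-g\|=\|q^0-U_q(t)^*g\|\le\|q^0_{>N}\|+C_MN|t|^{\frac12}
\]
throughout the lifespan. If $c_M$ is small, the right-hand side is at most $1$ for
$|t|\le T$. By Lemma~\ref{L:continue}, the lifespan contains $[-T,T]$. Repeating the
proof of Proposition~\ref{P:tail} with \eqref{Ub} in place of \eqref{Ua}, we get
\[
\|q(t)_{>R}\|\le\|q^0_{>J}\|+C_M\sqrt{(J+N)/R}\qtq{for all}J,R>0\text{ and }|t|\le T.
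\]
So equicontinuous sets of smooth data in $B_{M,N}$ have equicontinuous orbits on
$[-T,T]$. Since $Q\subset B_{M,N}$ implies $\widetilde Q\subset B_{M,N}$, the
extension argument of Section~\ref{S:5} applies unchanged.
\end{proof}

\end{document}
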